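# The maximal diameter of the Kakimizu complex of a hyperbolic knot of genus $g$ is $3g-1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kakimizu complex of an atoroidal knot of genus $g\ge 1$ has diameter at most $3g-1$, and that in every genus some hyperbolic knot attains this bound. The best previous upper bound was $6g-4$, and the best previous examples for $g\geq 2$ had diameter $2g-1$. We also show that the complex of incompressible Seifert surfaces of genus at most $\ell$ has diameter at most $2\ell+4g-2$.

## 1. Introduction

Let $K\subset S^3$ be a knot of genus $g\geq1$ with exterior $E$. The complex $IS(K)$ has a vertex for each isotopy class of incompressible Seifert surfaces. Vertices span a simplex when they have disjoint representatives in $E$. For $\ell\geq g$, let $IS_\ell(K)$ be the subcomplex spanned by the surfaces of genus at most $\ell$. The *Kakimizu complex* is $MS(K)=IS_g(K)$ [Ka]. The knot is *atoroidal* if every incompressible torus in $E$ is boundary-parallel.

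**Previous results.** For atoroidal knots, Sakuma and Shackleton [SS] proved $\operatorname{diam}MS(K)\le 2g(3g-2)+1$. Pelayo [Pe] independently bounded the diameter in terms of $g$. Chen and Shen [CS] obtained the first linear bounds, which to our knowledge are the best known:
$$\operatorname{diam}MS(K)\le 6g-4,\qquad \operatorname{diam}IS_\ell(K)\le 2\max\{4\ell+g-2,\ 3\ell+3g-4\}.$$
In the other direction, [SS] gives examples of diameter $2g-1$ in every genus. The maximal diameter was known only for $g=1$, where it is $2$ [SS]; see also [VS].

**New results.** We determine the maximum in every genus.

**Theorem A.** *Every atoroidal knot $K$ of genus $g\ge1$ satisfies*
$$\operatorname{diam}MS(K)\le 3g-1 .$$
*For every $g\ge1$ there is a hyperbolic knot of genus $g$ for which equality holds.*

The upper bound is the case $\ell=g$ of the first inequality below, in which $d$ denotes distance in $IS(K)$.

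**Theorem B.** *Let $K$ be an atoroidal knot of genus $g\geq 1$. If $S$ is a minimal genus Seifert surface and $T$ is an incompressible Seifert surface of genus $\ell$, then*
$$d(S,T)\le 2g+\ell-1 .$$
*Consequently $\operatorname{diam}IS_\ell(K)\le 2\ell+4g-2$ for all $\ell\ge g$.*

**Method.** As in [CS], we divide $S\cup T$ into levels of even Euler characteristic. Those of negative Euler characteristic form a "central zone" of at most $g+\ell-1$ levels. The new step is to show that either there are at most $g+\ell$ levels in all, or at most $g$ levels lie outside the central zone. Instead of counting isotopy classes of curves, we show that each such level contributes a dimension to an isotropic subspace of $H_1(S;\mathbb Q)$.

The examples combine two effects. Taking $g$ parallel copies of a genus one configuration, modelled on the example in [SS], contributes $2g$ to the distance. Joining the copies by pairs of pants in two complementary ways contributes a further $g-1$.

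## 2. Preliminaries

Seifert surfaces are connected and oriented compatibly with $K$. We identify them with their intersections with $E$.

The *framing* of a curve on an orientable surface in $S^3$ is its linking number with a parallel copy on the surface. The framing of an annulus is that of its core. Two surfaces meeting transversely along a curve give it the same framing. A $(p,q)$-curve on the boundary of a solid torus, winding $p$ times along the core, has framing $pq$.

For $x\in H_1(S)$, let $x^\pm\in H_1(S^3-S)$ be its two push-offs. The map $x\mapsto x^+-x^-$ is injective, because the intersection form of $S$ is nondegenerate.

Let $\pi:\widetilde E\to E$ be the infinite cyclic cover, with positive deck generator $t$. Recall that $H_2(\widetilde E;\mathbb Q)=0$. The lifts of a Seifert surface $S$ cut $\widetilde E$ into *slabs*. Number the slabs by a height function $h_S$ that increases by one on crossing a lift in the positive direction. Each slab has a *floor* and a *ceiling*, and each lift of $S$ has a side *above* it and a side *below* it.

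For two Seifert surfaces $S,T$, the difference $h_S-h_T$ is invariant under $t$. It descends to a locally constant function
$$f:E-(S\cup T)\to\mathbb Z ,$$
defined up to an additive constant. The difference $f(x)-f(y)$ is the intersection number of $S-T$ with an arc from $y$ to $x$.

Besides standard three-manifold topology, we use the following results.

* **Kakimizu's formula** [Ka, Proposition 3.1]. For non-isotopic incompressible $S$ and $T$, the distance $d(S,T)$ is the least number of slabs of $S$ met by a lift of $T'$. Here $T'$ ranges over surfaces isotopic to $T$ and transverse to $S$ with $\partial T'\cap\partial S=\emptyset$. If both surfaces have minimal genus, this is also their distance in $MS(K)$.
* **Gabai** [Ga, Corollary 8.3]. Every connected nonseparating closed orientable surface in the zero surgery on $K$ has genus at least $g$.
* **Myers** [My, Theorem 1.1]. In a compact connected orientable three-manifold without boundary spheres, every proper arc is homotopic rel endpoints to an *excellent* arc. This means that its exterior is irreducible and boundary-irreducible, and all incompressible tori and proper annuli in the exterior are boundary-parallel.
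* **Whitehead's lemma** (see [St]). A cyclically reduced word whose Whitehead graph is connected and has no cut vertex lies in no proper free factor.
* **M. Hall** [Ha]. A proper finitely generated subgroup of a free group lies in a proper subgroup of finite index.

For the last sentence of Theorem B only, we also use [CS, §5.3]: if one of two vertices of $IS_\ell(K)$ has minimal genus, then their distance in $IS_\ell(K)$ equals their distance in $IS(K)$.

**Lemma 2.1.** *Let $S,T$ be incompressible Seifert surfaces. Let $v,w$ be loops in $E-(S\cup T)$, neither freely homotopic in $E$ into $S$. If $n=|f(v)-f(w)|\geq2$, then $d(S,T)\ge n$.*

*Proof.* Assume $f(v)-f(w)=n$, and fix a lift $\widetilde T$. Lift $v$ to $\tilde v$ in the slab of $T$ just below $\widetilde T$, and lift $w$ to $\tilde w$ in the slab just above it. After renumbering, $h_S(\tilde w)=1$ and $h_S(\tilde v)=n$.

An ambient isotopy from $T$ to $T'$ lifts to one carrying $\widetilde T$ to a lift $\widetilde T'$. So $\tilde v$ is homotopic to a loop below $\widetilde T'$. Suppose that $\widetilde T'$ meets no slab of $S$ of height at least $n$. Then $\tilde v$ lies above the floor of slab $n$ and is homotopic to a loop below it. Making the homotopy transverse to this floor shows that $v$ is homotopic into $S$, a contradiction.

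Likewise $\widetilde T'$ meets a slab of height at most $1$. It therefore meets at least $n$ slabs, and Kakimizu's formula applies. ∎

The next lemma rests on the standard Seifert matrix computation of equivariant linking numbers; compare [PY].

**Lemma 2.2.** *Let $S,T$ be Seifert surfaces of genera $g,\ell$, and let $v,w$ be disjoint knots in the interior of $E-(S\cup T)$. If $\operatorname{lk}(v,w)\ne0$, then $|f(v)-f(w)|\le g+\ell$.*

*Proof.* Fix a lift $\tilde v$ with meridian $\mu$, and put
$$\mathcal H=H_1(\widetilde E-\pi^{-1}(v);\mathbb Q)\otimes_{\mathbb Q[t^{\pm1}]}\mathbb Q(t).$$
Let $w_S$ be the lift of $w$ in the same slab of $S$ as $\tilde v$, and define $w_T$ similarly.

Choose a basis $e_1,\dots,e_{2g}$ of $H_1(S;\mathbb Z)$, with Seifert matrix $V_{ij}=\operatorname{lk}(e_i,e_j^+)$. Linking numbers with the $e_i$ and with $v$ identify $H_1(S^3-(S\cup v);\mathbb Q)$ with $\mathbb Q^{2g}\oplus\mathbb Q$. In these coordinates $\mu=(0,1)$ and $w=(b,\operatorname{lk}(v,w))$ for some vector $b$.

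By Mayer–Vietoris, $\mathcal H$ is the quotient of $\mathbb Q(t)^{2g+1}$ by the relations $te_j^+-e_j^-$. These are the columns of
$$\begin{pmatrix}tV-V^{\mathsf T}\\ (t-1)r\end{pmatrix},\qquad r_j=\operatorname{lk}(v,e_j).$$
We have $\det(tV-V^{\mathsf T})=t^g\Delta(t)$, where $\Delta$ is the symmetric Alexander polynomial with $\Delta(1)=1$. So $\mathcal H$ is one-dimensional with basis $\mu$. Writing $w_S=L_S\,\mu$, Cramer's rule gives
$$\Delta L_S=t^{-g}\det\begin{pmatrix}tV-V^{\mathsf T}&b\\ (t-1)r&\operatorname{lk}(v,w)\end{pmatrix}.$$
This Laurent polynomial has exponents in $[-g,g]$. It is nonzero, since its value at $1$ is $\operatorname{lk}(v,w)$.

Similarly $w_T=L_T\,\mu$, where $\Delta L_T$ has exponents in $[-\ell,\ell]$. Finally $w_T=t^nw_S$ with $|n|=|f(v)-f(w)|$. Hence $\Delta L_T=t^n\Delta L_S$, which forces $|n|\le g+\ell$. ∎

## 3. The upper bound

A nontrivial atoroidal knot is hyperbolic or a torus knot. Torus knots are fibred, so they have a unique incompressible Seifert surface. We therefore assume that $K$ is hyperbolic. In particular, every incompressible proper annulus in $E$ is boundary-parallel.

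Let $S,T$ be as in Theorem B. Isotope them to be transverse, with disjoint boundaries, and with as few intersection curves as possible. If they are disjoint there is nothing to prove, so assume $S\cap T\ne\emptyset$.

### 3.1. Consequences of minimal position

By the usual innermost disc argument, every intersection curve is nontrivial in $\pi_1E$. The intersection curves cut $S$ and $T$ into compact *pieces*. Every piece has $\chi\le0$. Every connected union of pieces of one of the two surfaces is $\pi_1$-injective in $E$.

**Lemma 3.1.**

1. *The piece of $T$ containing $\partial T$ has $\chi<0$.*
2. *Every embedded torus that is a union of pieces bounds a solid torus in $E$.*
3. *Let $A\subset T$ be an annulus of framing $0$ bounded by intersection curves. Then no two intersection curves in $A$, including those of $\partial A$, are parallel in $S$.*

Part 1 is deduced in [SS, CS] from a theorem of Fenley [Fe]. We give the zero surgery argument, which is used in genus one in [LY].

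*Proof.* (1) Suppose this piece is an annulus $A$, with $\partial A=\partial T\cup c$. In the zero surgery, cap off $S$ and $A$ with disjoint meridian discs. We obtain a nonseparating surface $\widehat S$ of genus $g$, and a disc meeting $\widehat S$ exactly in its boundary $c$. If $c$ were essential in $\widehat S$, compression would produce a nonseparating component of smaller genus, contrary to Gabai's theorem. So $c$ and $\partial S$ cobound an annulus $B\subset S$.

The proper annulus $A\cup B$ is boundary-parallel across a solid torus $U$. The surface $S-B$ is connected, misses $A\cup B$, and has nonabelian fundamental group, so it lies outside $U$. Pushing $B$ across $U$ and just past $A$ removes $c$ and creates no new intersections. This contradicts minimality.

(2) The torus contains an intersection curve, so it does not lie in a ball in $E$. If it is compressible, it therefore bounds a solid torus. Otherwise it cobounds a product region with $\partial E$. That region has abelian fundamental group and contains the piece in (1), which is impossible.

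(3) Suppose two such curves are parallel in $S$. They cobound annuli $A'\subset A$ and $B\subset S$. If we choose $A'$ minimal, then $A'\cap B=\partial A'=\partial B$. By (2), the torus $A'\cup B$ bounds a solid torus $U\subset E$.

Among all pairs of annuli $A'\subset A$, $B\subset S$ with $A'\cap B=\partial A'=\partial B$, now choose one with $U$ minimal. The closure of a component of $S\cap\operatorname{int}U$ would be an annulus with boundary in $A'$, and would give a smaller $U$. Hence $U\cap S=B$.

The core of $A'$ is a $(p,q)$-curve on $\partial U$. We have $pq=0$, and $p\ne0$ because the curve is nontrivial in $\pi_1E$. So it is a longitude, and $B$ is parallel to $A'$ across $U$. Pushing $B$ across $U$ reduces the intersection, a contradiction. ∎

### 3.2. Levels

Normalize $f$ so that its values are $0,1,\dots,D$. A piece has *level* $k$ if $f$ takes the values $k-1$ and $k$ on its two sides. Along a lift of $T$, the level differs from $h_S$ by a constant. Kakimizu's formula therefore gives
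$$d(S,T)\le D. \tag{1}$$

Around an intersection curve, $f$ takes the values $k-1,k,k+1,k$ for some $k$, which we call the *index* of the curve. In each of $S$ and $T$, the curve has a piece of level $k$ on one side and a piece of level $k+1$ on the other. A piece of $T$ of level $k$ lies on the positive side of $S$ along its boundary curves of index $k-1$. It lies on the negative side along those of index $k$.

The curves $\partial S$ and $\partial T$ cut $\partial E$ into two annuli. So the pieces containing them have the same level, say $k_0$.

For $1\le k\le D$, let $F_k$ be the union of all pieces of level $k$. It contains pieces of both $S$ and $T$. It is an embedded two-sided surface with corners, separating $\{f\ge k\}$ from $\{f<k\}$. It is closed if $k\neq k_0$, and has two boundary curves if $k=k_0$. Thus every $\chi(F_k)$ is even and nonpositive, and $\chi(F_{k_0})<0$ by Lemma 3.1(1).

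The next lemma is a version of the central zone theorem of [CS].

**Lemma 3.2.** *There are integers $j_1,j_2\ge0$ with $j_2<k_0\le D-j_1$ such that every piece of level greater than $D-j_1$ or at most $j_2$ is an annulus, and*
$$D\le g+\ell-1+j_1+j_2. \tag{2}$$

*Proof.* Since $\sum_k\chi(F_k)=2-2g-2\ell$, at most $g+\ell-1$ levels have $\chi(F_k)<0$.

Suppose $\chi(F_k)=0$. The components of $F_k$ are tori. By Lemma 3.1(2) they bound solid tori, which are pairwise nested or disjoint. The complement of these solid tori is connected, contains $\partial E$, and misses $F_k$.

If $k>k_0$, then $f<k$ on this complement. So every piece of level at least $k$ lies in a solid torus, and is an annulus. If $k<k_0$, the same argument applies to every piece of level at most $k$. Now let $j_1$ and $j_2$ count the levels with $\chi(F_k)=0$ above and below $k_0$, respectively. ∎

### 3.3. Counting the outer levels in homology

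If $j_1>0$, fix a piece of $T$ of level $D$. For $D-j_1\le k\le D-1$, consider the union of the pieces of $T$ of level greater than $k$, and let $A_1^k$ be the component containing the fixed piece. These are nested annuli, and both boundary curves of $A_1^k$ have index $k$. Let $A_1$ be the largest of them.

If $j_2>0$, define $A_2^k$ for $1\le k\le j_2$ in the same way, using a fixed piece of level $1$ and the pieces of level at most $k$. Let $A_2$ be the largest of these annuli. We omit $A_i$ throughout if $j_i=0$.

The annuli $A_1,A_2$ are disjoint, and the intersection curves in $A_i$ have exactly $j_i$ different indices. Orient the curves in each $A_i$ in parallel. Let $\mathcal C$ be the rational vector space with basis all intersection curves in $A_1\cup A_2$. Define linear maps
$$\varphi:\mathcal C\to H_1(S;\mathbb Q),\qquad \sigma=(\sigma_1,\sigma_2):\mathcal C\to\mathbb Q[t]^2$$
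as follows. The map $\varphi$ sends a curve to its homology class. For a curve $c$ of index $k$, put $\sigma_i(c)=t^k$ if $c\subset A_i$, and $\sigma_i(c)=0$ otherwise.

Disjoint curves span an isotropic subspace for the intersection form, so
$$\dim\varphi(\mathcal C)\le g. \tag{3}$$

**Lemma 3.3.** *If $x\in\ker\varphi$ and $\sigma(x)$ vanishes at $t=1$, then $\sigma(x)=(1-t)\sigma(y)$ for some $y\in\ker\varphi$.*

*Proof.* The coefficients of $x$ sum to zero in each $A_i$. Hence $x=\sum_Pn_P\,\partial P$, where $P$ runs over the pieces of $A_1\cup A_2$ and $n_P\in\mathbb Q$.

Write $\partial P=\partial^+P+\partial^-P$, according to the side of $S$ on which $P$ lies along each boundary curve. Put $y=\sum n_P\,\partial^+P$ and $y'=\sum n_P\,\partial^-P$. The interiors of the pieces miss $S$, so
$$\varphi(y)^++\varphi(y')^-=0\quad\text{in }H_1(S^3-S;\mathbb Q).$$
Also $\varphi(y')=-\varphi(y)$, since $y+y'=x$. Thus $\varphi(y)^+=\varphi(y)^-$, and so $\varphi(y)=0$.

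Let $P\subset A_i$ have level $k$. The two coefficients of $\partial P$ sum to zero. So $\sigma_i(\partial^+P)=\epsilon t^{k-1}$ and $\sigma_i(\partial^-P)=-\epsilon t^k$ for some $\epsilon\in\{0,\pm1\}$. Hence $\sigma(\partial P)=(1-t)\sigma(\partial^+P)$. Summing over $P$ proves the lemma. ∎

**Lemma 3.4.** *Let $I_0$ be the set of $i$ such that $A_i$ has framing $0$. Then*
$$\dim\varphi(\ker\sigma)\ge\sum_{i\in I_0}j_i .$$

*Proof.* Each $\partial A_i^k$ is a difference of two curves of the same index, so it lies in $\ker\sigma$. Fix a lift $\widetilde S$. Each $A_1^k$ has a lift $\widetilde A_1^k$ with boundary on $\widetilde S$ and interior above $\widetilde S$. Each $A_2^k$ has such a lift below $\widetilde S$.

*Claim. If $A_1$ has framing $0$, the $j_1$ classes $\varphi(\partial A_1^k)$ are linearly independent.*

Otherwise some nonzero combination $\sum r_k\,\partial A_1^k$ bounds a rational 2-chain $z$ in $S$. Lift $z$ to $\tilde z$ in $\widetilde S$. Then $\tilde z-\sum r_k\widetilde A_1^k$ is a nonzero simplicial 2-cycle. Since $H_2(\widetilde E;\mathbb Q)=0$, it bounds a finite 3-chain. The multiplicity of this chain is a nonzero compactly supported function, locally constant off the cycle. It vanishes below $\widetilde S$, because that region is connected and noncompact.

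Take the highest slab in which the multiplicity is not identically zero. Cut this slab along $\pi^{-1}(A_1)$, and let $N$ be the closure of a component with nonzero multiplicity. The multiplicity does not jump across the ceiling, so $N$ misses the ceiling. It also misses $\partial\widetilde E$, because the part of $\partial\widetilde E$ in the slab is an annulus that reaches the ceiling and misses $\pi^{-1}(A_1)$.

Projecting to $E$, we find that $\partial N=B\cup A'$. Here $A'$ is a union of pieces of $A_1$. The surface $B$ is a nonempty union of closures of components of $S-A_1$, none containing $\partial S$.

Replace $B$ by $A'$ in $S$. The result is an embedded surface, oriented as the chain $S+\partial N$. It has boundary $\partial S$ and Euler characteristic $\chi(S)-\chi(B)$. It is a union of pieces, so discarding closed components does not decrease its Euler characteristic. Since $S$ has minimal genus, we conclude that $\chi(B)\geq0$.

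Hence some component of $S-A_1$ is an annulus between two curves of $A_1$. This contradicts Lemma 3.1(3) and proves the claim.

The same claim holds for $A_2$, with above and below exchanged. Finally, the classes $\varphi(\partial A_1^k)$ vanish in the part of $\widetilde E$ above $\widetilde S$, and the classes $\varphi(\partial A_2^k)$ vanish in the part below. By Mayer–Vietoris and $H_2(\widetilde E;\mathbb Q)=0$, no nonzero class in $H_1(\widetilde S;\mathbb Q)$ vanishes on both sides. So the two spans intersect trivially. ∎

**Proposition 3.5.** *If $D>g+\ell$, then $j_1+j_2\le g$.*

*Proof.* If both annuli are present, their cores have linking number zero. Indeed, push the core of a level $D$ piece of $A_1$ into $\{f=D\}$, push the core of a level $1$ piece of $A_2$ into $\{f=0\}$, and apply Lemma 2.2.

Let $\alpha_i$ be the framing of $A_i$, and let $c_i$ be an intersection curve in $A_i$. For a basis curve $c$ of $\mathcal C$, the number $\operatorname{lk}(c,c_i^+)$ is therefore $\alpha_i$ if $c\subset A_i$, and $0$ otherwise. Hence
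$$\operatorname{lk}(\varphi(x),c_i^+)=\alpha_i\,\sigma_i(x)\big|_{t=1}\qquad\text{for all }x\in\mathcal C. \tag{4}$$

Put $\mathcal C'=\{x\in\mathcal C:\sigma_i(x)=0\text{ for all }i\in I_0\}$. If $x\in\mathcal C'\cap\ker\varphi$, then (4) shows that $\sigma(x)$ vanishes at $1$. Lemma 3.3 gives $y\in\ker\varphi$ with $\sigma(x)=(1-t)\sigma(y)$, and this equation implies $y\in\mathcal C'$. Iterating, we see that $\sigma(x)$ is divisible by every power of $1-t$. So $\sigma(x)=0$.

We have shown that $\mathcal C'\cap\ker\varphi\subset\ker\sigma\subset\mathcal C'$. By (3) and Lemma 3.4,
$$g\ge\dim\varphi(\mathcal C')=\dim\sigma(\mathcal C')+\dim\varphi(\ker\sigma)\ge\sum_{i\notin I_0}j_i+\sum_{i\in I_0}j_i=j_1+j_2.\qquad∎$$

**Proof of Theorem B.** If $D\le g+\ell$, then $D\le2g+\ell-1$ because $g\ge1$. Otherwise (2) and Proposition 3.5 give the same inequality. By (1), $d(S,T)\le2g+\ell-1$.

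By [CS, §5.3], every vertex of $IS_\ell(K)$ is then joined to $S$ within $IS_\ell(K)$ by a path of length at most $2g+\ell-1$. The diameter bound follows. ∎

Taking $\ell=g$ in the distance bound proves the upper bound in Theorem A.

## 4. Knots attaining the bound

For $g=1$, an atoroidal knot with diameter $2$ is given in [SS, Proposition 1.4]. It is hyperbolic, because torus knots have diameter $0$. From now on fix $g\ge2$, and put $m=g-1$.

### 4.1. A genus one configuration

Let $F$ be a once-punctured torus containing simple closed curves $a_0,a_1$ that meet transversely once. Let $W$ be a solid torus with core $v$. Choose disjoint annuli $B_0,B_1\subset\partial W$ whose cores wind twice along $v$. Form an orientable manifold
$$Y=(F\times[0,1])\cup W$$
by gluing $B_i$ to an annular neighbourhood of $a_i\times\{i\}$ in $F\times\{i\}$, for $i=0,1$. Identify $F$ with $F\times\{1/2\}$, and put $J=\partial F\subset\partial Y$.

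With suitable orientations of the curves,
$$\pi_1Y=\langle a_0,a_1,v,s\mid a_1=v^2,\ a_0=sv^2s^{-1}\rangle,$$
which is free on $v,s$. The manifold $Y$ is irreducible, since it is glued from irreducible manifolds along incompressible annuli. So $Y$ is a genus two handlebody.

Up to conjugacy and inversion, $J$ represents
$$v^2sv^2s^{-1}v^{-2}sv^{-2}s^{-1}.$$
The Whitehead graph of this word contains the four-cycle through $v,s,v^{-1},s^{-1}$. So $J$ lies in no proper free factor, and $\partial Y-J$ is incompressible in $Y$.

Embed $Y$ in $S^3$ in any way. The cores of $B_0,B_1$ become parallel $(2,q)$-curves on $\partial W$, with $q$ odd. In the basis $a_0,a_1$, the Seifert matrix of $F$ has both diagonal entries equal to $2q$. One off-diagonal entry is $\operatorname{lk}(a_0\times\{0\},a_1\times\{1\})=2q$, and so the other is $2q\pm1$. The determinant is $\mp2q\ne0$. Thus the Alexander polynomial of $J$ has span $2$, and every genus one Seifert surface for $J$ has a nonsingular Seifert matrix.

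Let $W_i\subset W$ be a slightly smaller solid torus with core $v$ and $W_i\cap\partial W=B_i$. Put
$$R_0=(F\times[0,\tfrac12])\cup W_0,\qquad R_1=(F\times[\tfrac12,1])\cup W_1 .$$
Let $\Sigma_i$ be the closure of $\partial R_i-F$, with its interior pushed slightly into $R_i$. It is a copy of $F$ in which one annulus has been replaced by another. So it is a genus one Seifert surface for $J$, properly embedded in $Y$.

Co-orient $F$ towards $F\times\{1\}$. Up to the small pushes, $\partial R_0=F-\Sigma_0$ and $\partial R_1=\Sigma_1-F$. Since $v$ lies in both $R_0$ and $R_1$, we obtain:

**(Y1)** The cycle $\Sigma_1-\Sigma_0$ has intersection number $\pm2$ with an arc from $S^3-Y$ to $v$.

The solid torus $W_0$ lies on the positive side of $\Sigma_0$. Taking the core of the annulus $\partial W_0-B_0$, we obtain:

**(Y2)** There is a nonseparating simple closed curve $c\subset\Sigma_0$ with $\operatorname{lk}(c,v)$ odd, whose positive push-off is homotopic to $v^2$ in $S^3-\Sigma_0$.

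Choose thin product neighbourhoods of $\Sigma_0$ and $\Sigma_1$ in $Y-v$ that meet $\partial Y$ in the same product annulus around $J$. In this annulus choose disjoint product subannuli $N_\lambda,N_\delta$. Call their cores $\lambda,\delta_0$, and orient both like $J$.

### 4.2. A second handlebody

Thicken $N_\lambda$ and $N_\delta$ to the outside of $Y$, obtaining disjoint thin solid tori $U_\lambda,U_\delta$. By Myers's theorem, there is an excellent arc $\tau$ joining $U_\lambda$ to $U_\delta$ in the closure of $S^3-(Y\cup U_\lambda\cup U_\delta)$. Let $Z$ be its exterior in that manifold, and put
$$H=U_\lambda\cup N(\tau)\cup U_\delta,\qquad G=\partial H,\qquad X=\overline{S^3-H}=Y\cup Z .$$
Then $H$ is a genus two handlebody, and $\lambda,\delta_0\subset G$.

**Lemma 4.1.** *The manifold $X$ contains no incompressible torus, and $G$ is incompressible in $X$.*

*Proof.* The manifold $X$ is irreducible, because it lies in $S^3$ and has connected boundary. The surface $\Phi=Y\cap Z$ is the closure of $\partial Y-(N_\lambda\cup N_\delta)$. It is incompressible in $Y$ by §4.1. Its complement in the genus three surface $\partial Z$ is a four-holed sphere $\Omega$. Since $\Phi$ has no disc components, both $\Phi$ and $\Omega$ are $\pi_1$-injective in $\partial Z$, and hence in $Z$.

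Suppose $X$ contains an incompressible torus, and isotope it to meet $\Phi$ minimally. Neither $Y$ nor $Z$ contains an incompressible torus. So the torus meets $Z$ in a nonempty family of incompressible annuli. Each is parallel to an annulus in $\partial Z$ with boundary in $\operatorname{int}\Phi$. Such an annulus cannot contain $\Omega$, so it lies in $\Phi$. An isotopy then reduces the intersection, a contradiction.

Suppose $G$ compresses in $X$. Cutting along a compressing disc gives one or two submanifolds of $S^3$, each bounded by a torus and $\pi_1$-injective in $X$. By the first assertion they are solid tori, so $X$ is a handlebody. But $\pi_1X$ contains the closed surface group $\pi_1(\partial Z)$, so it is not free. ∎

### 4.3. Curves on $G$

Call a pair $(\lambda,\delta)$ of disjoint oriented curves on $G$ *standard* if $H$ is a boundary connected sum of two solid tori having $\lambda$ and $\delta$ as respective longitudes. Here a longitude is any curve meeting a meridian disc once. The pair $(\lambda,\delta_0)$ is standard. Any two standard pairs, with their orientations, are related by an orientation-preserving homeomorphism of $H$.

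Call an oriented curve $\delta'$, disjoint from $\lambda\cup\delta$, a *successor* of $\delta$ if $\lambda\cup\delta\cup\delta'$ cuts the oriented surface $G$ into two pairs of pants $P,Q$ with
$$\partial P=\lambda+\delta-\delta'=-\partial Q .$$

**Lemma 4.2.** *Let $(\lambda,\delta)$ be standard.*

1. *There is a successor $\delta'$ such that $(\lambda,\delta')$ is standard.*
2. *There is a successor $\kappa$ such that $G-\kappa$ is incompressible in $H$, and every incompressible proper annulus in $H$ that misses $\kappa$ is boundary-parallel in $H$.*

*Proof.* In each case it suffices to give one model. We may choose the orientations of the three curves in the model at the end.

(1) Write $H$ as the product of a pair of pants and an interval, and take the three boundary curves of the middle level. Any two of them form a standard pair.

(2) Put the figure-eight knot in two-bridge position. Let $H$ be the exterior of the two lower bridges in the lower ball. Meridians $\lambda,\delta$ of these bridges form a standard pair. Let $\kappa$ be the boundary of the disc in the upper ball separating the two upper bridges. Each side of $\kappa$ on the bridge sphere contains one endpoint of each lower bridge. So $\kappa$ is a successor, for suitable orientations.

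Attaching a 2-handle to $H$ along $\kappa$ gives the figure-eight knot exterior $M$. If $G-\kappa$ compressed in $H$, then $\kappa$ would lie in a rank one free factor of $\pi_1H$. This would give $\pi_1M\cong\mathbb Z*(\mathbb Z/n\mathbb Z)$ for some $n\geq0$, which is false.

Let $A\subset H$ be an incompressible proper annulus missing $\kappa$. It is also properly embedded in $M$. If it were nonseparating in $H$, it would represent a nonzero class of Thurston norm zero in $H_2(M,\partial M)$. There is no such class, so $A$ separates $H$.

Disjoint essential curves on a genus two surface that are homologous mod $2$ are parallel. So $\partial A$ bounds an annulus $B\subset G$. The torus $A\cup B$ is compressible in $H$ and does not lie in a ball, so it bounds a solid torus $U\subset H$. A component $e$ of $\partial A$ represents $u^n$, where $u$ generates $\pi_1U$ and $n\ge1$.

Suppose first that $e$ bounds a disc in $\partial M$. Push the interior of this disc out of $M$. Then $e$ bounds a disc in $S^3$ outside $U$, so $n=1$. Otherwise $e$ is a primitive element of a peripheral subgroup of $\pi_1M$. Since $M$ is hyperbolic, this subgroup is the centralizer of $e$, and so contains $u$. Again $n=1$. In both cases $A$ is parallel to $B$. ∎

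Apply part 1 of the lemma $m-1$ times, and then part 2 once. We obtain curves $\delta_0,\delta_1,\dots,\delta_m$, each a successor of the previous one, where $\delta_m$ has the properties in part 2. We may assume that they all miss $N_\lambda$.

### 4.4. The knot and its Seifert surfaces

Choose a collar $G\times[0,g]\subset H$ with $G=G\times\{0\}$, and define
$$K=\delta_m\times\{g\}.$$
Put $G'=G\times\{g\}$. Its two sides are $X'=X\cup(G\times[0,g])\cong X$ and a handlebody $H'\cong H$.

Let $\lambda_1,\dots,\lambda_m$ be parallel copies of $\lambda$ in $N_\lambda$, numbered from left to right. For $1\le i\le m$, define two pairs of pants in $G$:

* $P_i$ is bounded by $\delta_{i-1},\delta_i,\lambda_i$ and lies to the left of $\lambda_i$;
* $Q_i$ is bounded by $\delta_{i-1},\delta_i,\lambda_{g-i}$ and lies to the right of $\lambda_{g-i}$.

Set
$$\Pi_P=\bigcup_{i=0}^m\bigl(\delta_i\times[i,i+1]\bigr)\ \cup\ \bigcup_{i=1}^m\bigl(P_i\times\{i\}\ \cup\ \lambda_i\times[0,i]\bigr),$$
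$$\Pi_Q=\bigcup_{i=0}^m\bigl(\delta_i\times[i,i+1]\bigr)\ \cup\ \bigcup_{i=1}^m\bigl(Q_i\times\{i\}\ \cup\ \lambda_{g-i}\times[0,i]\bigr).$$
For $k>i$, the pants $P_i$ misses $\lambda_k$ and the pants $Q_i$ misses $\lambda_{g-k}$. So both are embedded connected planar surfaces. Orient both to have boundary $K-\delta_0-\sum\lambda_i$. Their horizontal parts are then $-P_i$ and $+Q_i$, respectively.

A point $x\in G$ outside $N_\lambda\cup\bigcup\delta_i$ lies in exactly one of $P_i,Q_i$, for each $i$. Hence the arc $\{x\}\times[0,g]$ meets the cycle $\Pi_Q-\Pi_P$ in $m$ points, all of the same sign. This proves:

**(Π)** The cycle $\Pi_Q-\Pi_P$ has intersection number $\pm m$ with an arc from the interior of $H'$ to the interior of $X$.

For $i=0,1$, let $\Sigma_i^{(g)}\subset Y$ consist of the $g$ parallel copies of $\Sigma_i$ with boundaries $\lambda_1,\dots,\lambda_m,\delta_0$. Let $\zeta$ be an arc from the interior of $H'$ to $v$. By (Y1), the cycle $\Sigma_1^{(g)}-\Sigma_0^{(g)}$ has intersection number $\pm2g$ with $\zeta$. Define
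$$S=\Sigma_0^{(g)}\cup\Pi,\qquad T=\Sigma_1^{(g)}\cup\Pi',\qquad \{\Pi,\Pi'\}=\{\Pi_P,\Pi_Q\}.$$
Interchanging $\Pi$ and $\Pi'$ reverses the sign of the contribution in (Π). We choose the order for which the two contributions have the same sign, so that
$$|(S-T)\cdot\zeta|=2g+m=3g-1. \tag{5}$$

**Lemma 4.3.** *The knot $K$ has genus $g$. The surfaces $S,T$ are minimal genus Seifert surfaces, and the Seifert form of $S$ is nonsingular.*

*Proof.* Each surface consists of $g$ once-punctured tori joined by a planar surface, so it has genus $g$. Let $V$ be a Seifert matrix of $\Sigma_0$. Order the parallel copies in the positive normal direction. The Seifert matrix of $S$ then has $(i,k)$ block $V$ for $i\le k$, and $V^{\mathsf T}$ for $i>k$.

Subtract from each block row except the last the row following it. The result is block triangular, with determinant
$$\det(V-V^{\mathsf T})^{g-1}\det V=\det V\ne0 .$$
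So the Alexander polynomial of $K$ has span $2g$, and $K$ has genus at least $g$. ∎

Let $E$ be the exterior of $K$, and put $G^\circ=G'\cap E$. This twice-punctured torus cuts $E$ into copies of $X'$ and $H'$. It is incompressible on both sides, by Lemmas 4.1 and 4.2(2).

**Lemma 4.4.** *The knot $K$ is atoroidal.*

*Proof.* Let $\Theta\subset E$ be an incompressible torus meeting $G^\circ$ minimally. Neither $X'$ nor $H'$ contains an incompressible torus. So $\Theta\cap H'$ is a nonempty family of incompressible annuli missing $K$.

By Lemma 4.2(2), each of these annuli is parallel to an annulus in $G'$. By minimality, that annulus contains $K$. Hence some curve of $\Theta\cap G'$ is parallel to $K$ in $G'$. Let $e$ be such a curve nearest to $K$ on one side. The annulus in $G'$ from $K$ to $e$ meets $\Theta$ only in $e$.

The Seifert surface $S$ is transverse to $G'$ along $K$, so $K$ has framing $0$ on $G'$. Therefore $e$ has framing $0$ on $G'$, and also on $\Theta$.

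The torus $\Theta$ bounds a solid torus $U$ in $S^3$. Since $\Theta$ is incompressible in $E$, this solid torus contains $K$, and hence contains the annulus from $K$ to $e$. A curve of framing $0$ that is essential on $\partial U$ is a meridian or a longitude. The curve $e$ is not a meridian, because it is isotopic to the nontrivial knot $K$. So $K$ is isotopic in $U$ to the core of $U$, and $\Theta$ is boundary-parallel in $E$. ∎

### 4.5. The distance between $S$ and $T$

**Lemma 4.5.** *The loop $v$ is not freely homotopic in $E$ into $S$. The same holds for some loop $w$ in the interior of $H'\cap E$.*

*Proof.* Suppose $v$ is homotopic into $S$. Make the homotopy transverse to $S$. Remove the inessential circles from the preimage of $S$, using incompressibility, and stop at the first remaining circle. This shows that $[v]=x^+$ or $[v]=x^-$ in $H_1(S^3-S;\mathbb Z)$, for some $x\in H_1(S;\mathbb Z)$.

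Take the curve $c$ of (Y2) on the copy of $\Sigma_0$ furthest in the positive direction. Then $c^+=2[v]$ in $H_1(S^3-S;\mathbb Z)$, and $\operatorname{lk}(c,v)$ is odd.

If $[v]=x^+$, nonsingularity of the Seifert form gives $[c]=2x$. This is impossible for a nonseparating simple closed curve. If $[v]=x^-$, then
$$\operatorname{lk}(c,v)=\operatorname{lk}(c,x^-)=\operatorname{lk}(c^+,x)=2\operatorname{lk}(v,x)$$
is even, which is also impossible.

For the second assertion, write
$$\pi_1E=\pi_1X'*_{\pi_1G^\circ}\pi_1H'.$$
The group $\pi_1G^\circ$ is free of rank three, so it is a proper subgroup of the rank two free group $\pi_1H'$. By Hall's theorem it lies in a proper subgroup of finite index. The conjugates of a proper finite index subgroup never cover a group. So some $w\in\pi_1H'$ is not conjugate in $\pi_1H'$ into $\pi_1G^\circ$.

The element $w$ fixes the vertex of the Bass–Serre tree corresponding to $\pi_1H'$, and fixes no incident edge. It therefore fixes no other vertex, and so is not conjugate into $\pi_1X'$. Since $S\subset X'$, a loop representing $w$ is not homotopic into $S$. ∎

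**End of the proof of Theorem A.** By Lemmas 4.3 and 4.4, $K$ is an atoroidal knot of genus $g$ with minimal genus Seifert surfaces $S$ and $T$. The loops $v,w$ miss $S\cup T$, and (5) gives $|f(v)-f(w)|=3g-1$. Lemmas 4.5 and 2.1 give $d(S,T)\ge3g-1$. In particular $K$ is not a torus knot, so it is hyperbolic. Together with the upper bound, this proves
$$\operatorname{diam}MS(K)=3g-1.\qquad∎$$
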